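\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathbb F}
\newcommand{\kk}{\mathbf k}
\newcommand{\K}{\mathcal K}
\newcommand{\X}{\mathcal X}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\polylog}{polylog}
\def\DEF#1{\textbf{\emph{#1}}}

\begin{document}

\title{Peeling potatoes with holes takes quadratic time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the time needed to approximate a convex subset of maximum area in a polygon with $n$ vertices and $h$ holes. For every fixed $\eps>0$, we find a $(1-\eps)$-approximation in randomized time $O((n+h^2)\polylog n)$. We then show that the term $h^2$ is necessary: under the Strong Exponential Time Hypothesis, no constant factor can be achieved in time $O(n^{2-\eta})$ for any $\eta>0$, even when the domain is a square and the holes are points. Up to subpolynomial factors and under this hypothesis, this settles a question of Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr. It also shows that the quadratic algorithm of Dumitrescu, Har-Peled and T\'oth for the largest empty convex body has the optimal exponent.

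The lower bound rests on a new theorem in geometric probability. We construct a random set of roughly $n$ points in the unit square that hits all convex bodies of area $1/n$ except for very long ones, and yet has a fair chance of missing any given strip whose area is larger by a power of $n$.
\end{abstract}

\section{Introduction}

Let $P$ be a polygon with $n$ vertices and $h$ holes. The \DEF{potato peeling problem} of Goodman~\cite{Goodman} asks for
\[
  A^*(P) ~:=~ \max\{\area(K)\mid K\subseteq P,~K\text{ convex}\}.
\]
For $h=0$, Chang and Yap~\cite{CY} solve it exactly in $O(n^7)$ time, and Hall-Holt et al.~\cite{HKKMS} obtain a constant factor in $O(n\log n)$ time. Cabello, Cibulka, Kyn\v{c}l, Saumell and Valtr~\cite{CCKSV} obtain a $(1-\eps)$-approximation in $O(n\log^2n)$ time for fixed $\eps$. They ask whether subquadratic time is possible when the number of holes is unbounded.

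The question is already interesting for $n$ point holes in a square. There one looks for a largest \DEF{empty} convex body, that is, one with none of the points in its interior. For this case Dumitrescu, Har-Peled and T\'oth~\cite{DHT} give a $(1-\eps)$-approximation in $O(n^2/\eps^6)$ time.

We answer the question with two matching bounds.
\begin{itemize}
\item A $(1-\eps)$-approximation can be found, with probability at least $2/3$, in time $O(\eps^{-8}(n+h^2)\polylog n)$. This is near-linear for up to $\sqrt n$ holes and subquadratic for up to $n^{1-\Omega(1)}$ holes. See Theorem~\ref{thm:upper}.
\item Unless the Strong Exponential Time Hypothesis (SETH) fails, no algorithm with running time $O(n^{2-\eta})$ achieves \emph{any} constant factor, even for points in a square. See Theorem~\ref{thm:lower}, which is our main result.
\end{itemize}
Thus, under SETH, the optimal exponent for polygons with $n^\kappa$ holes is $\max\{1,2\kappa\}$, whichever constant factor is required. The lower bound also applies to the largest triangle, ellipse, or rectangle of arbitrary orientation; see Corollary~\ref{cor:lower}.

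\paragraph{Overview of the approach.}
As in~\cite{CCKSV}, the algorithm uses pairs of random points to guess a parallelogram around an optimal solution. We cut $P$ into $O(h+1)$ simple polygons. If a large part of the solution lies in one of them, then it is enough to try the pairs that see each other within a piece, and there are $O(n)$ of these. Otherwise a large part lies in an explicit region of area $O(h\cdot A^*(P))$. There we sample $O(h)$ points and try all pairs.

For the lower bound, we represent truth assignments by roughly $n^2$ lines crossing the unit square. We place roughly $n$ points on vertical walls so that a satisfying assignment gives an empty strip of area $\Delta/n$, for a large constant $\Delta$. If there is no such assignment, then all long empty bodies have area $O(1/n)$.

The main obstacle is the free space between the walls. We must add points that hit every shorter body of area $1/n$ but spare the strip of a solution that we do not know. Uniform random points cannot do this. About $2n\ln n$ of them are needed~\cite{PY}, and then the strip survives with probability about $n^{-2\Delta}$, which is worse than guessing the solution.

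We sample instead from the central projection of a random quasi-periodic measure in $\RR^3$. It has almost empty corridors, and a given strip lies in one of them with probability $n^{-O(\gamma)}$, where $\gamma>0$ is as small as we like. Many shorter bodies lie in corridors too. The key observation is that each such body receives \emph{polynomially more} than its share of a second measure, built from the same frequencies but closer to the center of projection. Hence a very sparse sample of the second measure hits all of them. A small random vertical shift keeps these points inside the shorter bodies, which are thick, and moves them off the strip, which is thin. See Theorem~\ref{thm:net}.

\paragraph{Other related work.}
The known exact algorithms for polygons with holes are much slower: the bound quoted in~\cite{CFG} for potato peeling is $O(n^8)$, and Choi, Lee and Ahn~\cite{CLA} find a largest rectangle in $O(n^3\log n)$ time.

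Quadratic lower bounds in the plane have traditionally been derived from 3SUM~\cite{GO}, but Alman and Vassilevska Williams~\cite{AV} recently solved 3SUM in truly subquadratic time. Fischer~\cite{Fischer} bases the hardness of geometric problems on the detection of arithmetic progressions instead, using lines through points that lie on several parallel lines; see also~\cite{Coll}. Section~\ref{sec:lines} uses an intermediate problem of the same kind. We need a version in which each of many groups of parallel lines certifies the answer by itself, and we derive it directly from satisfiability. Writing numbers without carries and fixing the value of a polynomial in their digits is an idea of Behrend~\cite{Behrend}.

Hitting all convex bodies of area $1/n$ with few points is the Danzer--Rogers problem, for which $O(n\log n)$ points suffice; see~\cite{BW,SW}. We can afford somewhat more points, and our difficulty is the strip that has to be missed.

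\paragraph{Roadmap.}
Section~\ref{sec:holes} collects geometric tools, and Section~\ref{sec:algorithm} turns them into the algorithm. The random point set is constructed in Section~\ref{sec:net} and used for the lower bound in Section~\ref{sec:lower}. These two sections do not depend on the algorithm. Section~\ref{sec:conclusions} lists open problems.

\paragraph{Assumptions.}
A polygon is closed, connected, and bounded by pairwise disjoint simple polygonal curves. As in~\cite{CCKSV}, our algorithm uses real arithmetic and uniform random numbers from $[0,1]$. The lower bound is for the word RAM and inputs with rational coordinates of $O(\log n)$ bits. It applies to every \DEF{$\alpha$-approximation}, meaning an algorithm that returns a number between $\alpha$ times the optimum and the optimum with probability at least $2/3$.

We use SETH~\cite{IP} for bounded-error randomized algorithms: there is no $\delta>0$ such that, for all $k$, $k$-SAT with $V$ variables can be solved in time $O(2^{(1-\delta)V})$. In fact we need only the weaker hypothesis with Max-$k$-SAT in place of $k$-SAT.

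\section{About polygons with holes}
\label{sec:holes}

This section shows where an optimal solution can lie and how to recover it from two of its points. Let $\ext(K)$ denote the length of the projection of a convex body $K$ onto the $x$-axis. By convexity,
\begin{equation}\label{eq:section}
  \text{every vertical section of $K$ has length at most } 2\area(K)/\ext(K).
\end{equation}
After a shear, we may assume that the vertices of $P$ have distinct $x$-coordinates. A \DEF{chord} is a maximal vertical segment in $P$.

\subsection{Cutting into simple pieces}

\begin{lemma}\label{le:pieces}
In $O(n\log n)$ time we can cut $P$ along $O(h)$ disjoint chords into simple polygons, called \DEF{pieces}, such that each piece is bounded by at most three of these chords. The pieces have $O(n)$ vertices in total.
\end{lemma}
\begin{proof}
Compute the vertical decomposition of $P$. Form the graph with a node for the chord through each vertex (possibly a single point) and an edge for each trapezoid. Its degrees are at most $3$. It is homotopy equivalent to $P$, so it is connected and has $h$ independent cycles. If $h=0$, there is nothing to do. Otherwise, repeatedly deleting leaves gives a subgraph with $2h-2$ nodes of degree $3$, all other nodes having degree $2$. Mark these $2h-2$ nodes; if $h=1$, mark one node of the remaining cycle. In the full graph, each component formed by the unmarked nodes is a tree joined to the marked nodes by at most two edges.

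Cut each trapezoid incident to a marked node at one third and at two thirds of its width. Every resulting piece is a middle third, or surrounds one marked node, or surrounds one of the trees. Thus it is simple and is bounded by at most three cuts.
\end{proof}

Consider a piece $Q$ and two of its cuts $s,s'$, at horizontal distance $\Delta>0$, that can be joined by a segment inside $Q$. Fix one such segment $\sigma$. For $A>0$, the \DEF{bridge} of $(Q,s,s')$ is the set of points that lie vertically above or below $\sigma$ at distance at most $6A/\Delta$. It is a parallelogram of area $12A$, and there are $O(h)$ bridges.

All the segments $\sigma$ can be found in $O(n\log n)$ time. Indeed, $\sigma$ must follow the unique path of trapezoids from $s$ to $s'$ in $Q$, and this path must be $x$-monotone. Staying inside these trapezoids is a system of linear inequalities in the slope and intercept of $\sigma$.

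\begin{lemma}\label{le:third}
Let $A\ge A^*(P)$. Every convex body $K\subseteq P$ contains a convex body $K'$ with $\area(K')\ge\area(K)/3$ that lies in a single piece or in the union of the bridges.
\end{lemma}
\begin{proof}
The cuts that meet the interior of $K$ split it, from left to right, into convex bodies $K_0,\dots,K_j$, each inside one piece. One of $K_0$, $K_j$ and $K_1\cup\dots\cup K_{j-1}$ has a third of the area. So it suffices to show that each $K_i$ with $0<i<j$ lies in a bridge.

Let $Q$ be the piece containing $K_i$, let $s,s'$ be the cuts bounding $K_i$, and let $\sigma'\subseteq K_i$ be a segment from $s$ to $s'$. The region between $\sigma$ and $\sigma'$ lies in $Q$, because its boundary does and $Q$ is simple. Let $w$ be the larger of the vertical distances between $\sigma$ and $\sigma'$ at $s$ and at $s'$. Whether or not the two segments cross, the region contains a triangle with base $w$ and height at least $\Delta/2$. Hence $w\le 4A/\Delta$. By~\eqref{eq:section}, each point of $K_i$ is within vertical distance $2A/\Delta$ of $\sigma'$, and thus within $6A/\Delta$ of $\sigma$.
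\end{proof}

\subsection{Searching around a pair of points}

The next lemma is a variant of~\cite[Lemma~6]{CCKSV}. For points $a,b$ with $\Delta:=x(b)-x(a)>0$, let $\Gamma(a,b,A)$ be the set of points within horizontal distance $18\Delta$ of $a$ and within vertical distance $2A/\Delta$ of the line $ab$. It is a parallelogram of area $144A$. Two vertical lines split any convex body into three parts of equal area, which we call its left, middle and right \DEF{thirds}.

\begin{lemma}\label{le:gamma}
Let $K'\subseteq K$ be convex bodies with $\area(K')\ge\area(K)/3$ and $\area(K)\le A$. If $a$ lies in the left third of $K'$ and $b$ in its right third, then $K\subseteq\Gamma(a,b,A)$.
\end{lemma}
\begin{proof}
The middle third of $K'$ has area at least $\area(K)/9$, so~\eqref{eq:section} gives $\ext(K)\le18\Delta$. For $z\in K$, the triangle $abz$ has area at most $A$. Thus $z$ is within vertical distance $2A/\Delta$ of the line $ab$.
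\end{proof}

We use two known data structures, each with polylogarithmic query time. One answers ray-shooting queries in $P$ after $O((n+h^2)\polylog n)$ preprocessing~\cite{CW}. The other counts how many of $h$ given points lie in a query triangle after $O(h^2\polylog h)$ preprocessing~\cite{Mat}. The discretization below is that of~\cite{DHT}, and the dynamic program is the standard one, recalled in~\cite[Lemma~8]{CCKSV}.

\begin{lemma}\label{le:search}
After $O((n+h^2)\polylog n)$ preprocessing, the following can be done in time $O(\eps^{-8}\polylog n)$. Given a parallelogram $\Gamma$, find a (possibly empty) convex polygon in $P$ whose area is at least $(1-\eps)\area(K)$ for every convex $K\subseteq P\cap\Gamma$ with $\area(K)\ge\area(\Gamma)/288$.
\end{lemma}
\begin{proof}
Choose one vertex of each hole. A triangle lies in the interior of $P$ if and only if its boundary does and it contains no chosen vertex. Point location and the two data structures decide this in polylogarithmic time.

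Map $\Gamma$ affinely to the unit square and take a grid of spacing $\eps/2000$. Each point of $K$ farther than $\sqrt2\eps/2000$ from $\partial K$ has its whole cell in the interior of $K$. As $K$ has perimeter at most $4$, the convex hull of the grid points interior to $K$ misses an area of at most $4\sqrt2\eps/2000<\eps/288$.

It remains to find a largest convex polygon with grid vertices in the interior of $P$. Try each of the $O(\eps^{-2})$ grid points as the lexicographically smallest vertex $o$, and order the larger points counterclockwise around $o$. For each counterclockwise triangle $opq$ in the interior of $P$, compute
\[
 \textsc{Opt}[p,q]=\area(opq)+\max\bigl(\{0\}\cup\{\textsc{Opt}[p',p]\mid p',p,q\text{ turn left}\}\bigr).
\]
The largest entry gives the required polygon, and this takes $O(\eps^{-8})$ steps in total.
\end{proof}

\section{Algorithm}
\label{sec:algorithm}

We now combine these tools. Scale $P$ to unit area. A triangulation of $P$ has fewer than $2n$ triangles, so $A^*(P)\ge1/(2n)$. We need two facts about a simple polygon $Q$ with $n_Q$ vertices.
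\begin{itemize}
\item Two independent uniform points of $Q$ see each other with probability at most $180A^*(Q)/\area(Q)$ (Balko et al.~\cite{BJVW}, improving on~\cite{CCKSV}).
\item Among $r$ points of $Q$, the $e$ mutually visible pairs can be listed in time $O(n_Q+r\log r\log(rn_Q)+e)$ (Ben-Moshe et al.~\cite{BHKM}).
\end{itemize}

\subsection{Description}

Compute the pieces and do the preprocessing of Lemma~\ref{le:search}. Let $C_0$ be a large constant. For each $A\in\{1,\frac12,\frac14,\dots\}$ with $A\ge1/(2n)$, do the following.
\begin{enumerate}
\item Sample $\lceil60/A\rceil$ points uniformly from $P$. List the pairs that lie in a common piece and see each other inside it. If there are more than $C_0n$ such pairs, discard them all.
\item Sample $720$ points uniformly from each bridge. List all pairs of these $O(h)$ points.
\item For each listed pair $a,b$ with $x(a)<x(b)$, apply Lemma~\ref{le:search} to $\Gamma(a,b,A)$.
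\end{enumerate}
Return the largest polygon found.

\subsection{Analysis}

\begin{theorem}\label{thm:upper}
Let $P$ be a polygon with $n$ vertices and $h$ holes, and let $\eps,\delta\in(0,1/2]$. There is an algorithm with running time $O(\eps^{-8}(n+h^2)\polylog n\cdot\log(1/\delta))$ that returns a convex polygon $K\subseteq P$ such that $\area(K)\ge(1-\eps)A^*(P)$ with probability at least $1-\delta$.
\end{theorem}
\begin{proof}
There are $O(\log n)$ values of $A$. Step~1 takes $O(n\log^2n)$ time, because we may stop the output-sensitive listing once it exceeds its time bound for $C_0n$ pairs. Step~3 handles $O(n+h^2)$ pairs.

Let $K$ be optimal, consider the value with $A^*(P)\le A<2A^*(P)$, and take $K'$ from Lemma~\ref{le:third}. The expected number of pairs in step~1 is at most
\[
  \tfrac12\lceil60/A\rceil^2\sum_{\text{pieces }Q}\area(Q)^2\cdot\frac{180A}{\area(Q)}=O(1/A)=O(n).
\]
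So, for large $C_0$, they are discarded with probability at most $1/10$.

Each third of $K'$ has area at least $A/18$. If $K'$ lies in one piece, then step~1 misses a given third with probability at most $e^{-60/18}$, and any two points of $K'$ see each other in that piece. If $K'$ lies in the union of the bridges, then step~2 misses a given third with probability at most $e^{-720/(12\cdot18)}$. Hence, with probability at least $1-2e^{-10/3}-1/10>2/3$, some listed pair satisfies the assumptions of Lemma~\ref{le:gamma}. Its parallelogram contains $K$ and has area at most $288\area(K)$, so Lemma~\ref{le:search} yields a $(1-\eps)$-approximation. Finally, we repeat the algorithm $O(\log(1/\delta))$ times.
\end{proof}

\section{Probability of sparing a strip}
\label{sec:net}

In this section $n$ is an integer parameter and no polygon is involved. A \DEF{crossing line} is the graph of an affine function $\ell$ with $\ell(0),\ell(1)\in[0,1]$. Its strip of radius $w$ is
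\[
  \Sigma(\ell,w):=\{(x,y)\mid 0\le x\le1,~|y-\ell(x)|\le w\}.
\]

\begin{theorem}\label{thm:net}
For every rational $\gamma\in(0,1/100)$ there is $c>0$ such that the following holds for all large $n$. In time $O(n^6)$ we can generate a random set $X\subseteq[0,1]^2\cap n^{-3}\ZZ^2$ with these properties.
\begin{itemize}
\item[\textup{(i)}] With probability at least $1-1/n$, the set $X$ meets the interior of every convex body $K\subseteq[0,1]^2$ with $\area(K)\ge1/n$ and $\ext(K)\le n^{-10\gamma}$.
\item[\textup{(ii)}] For each crossing line $\ell$, with probability at least $n^{-5\gamma}$ we have both $|X|\le n^{1+6\gamma}$ and $X\cap\Sigma(\ell,n^{c-1})=\emptyset$.
\end{itemize}
\end{theorem}

The proof occupies the rest of the section. Hidden constants may depend on $\gamma$.

\subsection{Two random measures}

Write $e(t):=e^{2\pi it}$ and $\widehat\varphi(\xi):=\int\varphi(u)e(\xi\cdot u)\,du$, and let $\|t\|$ be the distance from $t$ to $\ZZ$.

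\paragraph{Test functions.}
Let $B_0\subset\RR^3$ be the ball with center $u_0=(0,0,3/2)$ and radius $1/2$. We fix real Schwartz functions $\varphi,\varphi_+$ on $\RR^3$, with compactly supported Fourier transforms, such that
\[
  \varphi\le\mathbf 1_{B_0},\qquad I:=\int\varphi>0,\qquad \varphi_+\ge\mathbf 1_{[-2,2]^3}.
\]
The construction is standard. Take a real Schwartz function $\psi$ with $\widehat\psi$ compactly supported and $|\psi|\le\psi(0)=1$. For a large constant $T$, put $\varphi(u)=(1-4|u-u_0|^2)\psi(T(u-u_0))^2$ and $\varphi_+(u)=2\psi(u/T)^2$.

Choose $0<\rho<1<C_1$ such that $\operatorname{Re}\widehat\varphi(\xi)\ge I/2$ for $|\xi|\le\rho$, and both transforms vanish for $|\xi|\ge C_1$. Put $C_2:=C_1/\rho$ and $\zeta:=I/(4\int|\varphi|)$. All of these are absolute constants.

\paragraph{Parameters.}
Let $r:=\lceil32/\gamma\rceil$, and choose an integer $d\ge10/\gamma$ so large that
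\begin{equation}\label{eq:d}
  2r/d~<~(\gamma/12)\log_{C_2}(1+\zeta).
\end{equation}
Set
\[
 c:=\frac{\gamma}{2d},\qquad q:=\lceil2d/\gamma\rceil,\qquad
 \Lambda:=\lceil n^{\gamma/d}\rceil,\qquad R:=\lceil n^{(2-2\gamma)/d}\rceil,\qquad R':=2q\Lambda R.
\]
Let $\K:=\{\kk\in\ZZ^d\mid|\kk|_\infty<R'\}$. For large $n$ we have $2R'\le n^{2/d}$ and $|\K|=O(n^{2-\gamma})$.

\paragraph{Frequencies.}
Let $\theta_1,\dots,\theta_d\in\RR^3$ have independent Gaussian coordinates with mean $0$ and variance $n^2$. For $\kk\in\ZZ^d$, put $\theta_\kk:=\sum_ik_i\theta_i$. Linearly independent integer vectors $\kk_1,\dots,\kk_j$ have Gram determinant at least $1$, so the joint density of $\theta_{\kk_1},\dots,\theta_{\kk_j}$ is at most $n^{-3j}$. Therefore, for measurable $Z\subset\RR^3$,
\begin{equation}\label{eq:density}
  \Pr[\theta_{\kk_1},\dots,\theta_{\kk_j}\in Z]~\le~(\vol(Z)/n^3)^j.
\end{equation}

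\paragraph{Densities.}
Let $f_0(t)$ be the Jackson kernel, that is, $(\sin\pi Rt/\sin\pi t)^{2q}$ divided by its mean. It is a nonnegative trigonometric polynomial of degree less than $qR$. Since that mean is $\Omega(R^{2q-1})$,
\begin{equation}\label{eq:jackson}
  f_0(t)=O\bigl(R\cdot\min\{1,(R\|t\|)^{-2q}\}\bigr).
\end{equation}
Let $f_1(t):=\sum_{|j|<R'}(1-|j|/R')e(jt)\ge0$ be the Fej\'er kernel. For $v\in\RR^3$ define
\[
  F_0(v):=\prod_{i=1}^df_0(\theta_i\cdot v)=\sum_{\kk\in\K}a_\kk e(\theta_\kk\cdot v),\qquad
  F_1(v):=\prod_{i=1}^df_1(\theta_i\cdot v)=\sum_{\kk\in\K}b_\kk e(\theta_\kk\cdot v).
\]
Here $a_{\mathbf 0}=b_{\mathbf 0}=1$, all $|a_\kk|\le1$, and $a_\kk=0$ when $|\kk|_\infty>qR$. Moreover $0<b_\kk\le1$, and $b_\kk\ge2^{-d}$ when $|\kk|_\infty\le R'/2$.

\paragraph{Central projection.}
For $E\subseteq\RR^2$ and $s>0$, let
\[
  \cone_s(E):=\{z\cdot(p,1)\mid p\in E,~s\le z\le2s\},\qquad
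  \mu_{F,s}(E):=s^{-3}\int_{\cone_s(E)}F(v)\,dv.
\]
Let $M_j:=C_1\Lambda C_2^{\,j}$ and $s_j:=\rho/M_j$, and let $j_1$ be the largest index with $M_{j_1}\le n^{\gamma/6}$. For large $n$ we have $(\gamma/12)\log_{C_2}n\le j_1=O(\log n)$. Our two measures are
\[
  \mu_0:=\mu_{F_0,1},\qquad \mu_1:=\frac1\Lambda\sum_{j=0}^{j_1-1}\mu_{F_1,s_j}.
\]
An invertible affine map $g$ of the plane defines a linear map $G$ of $\RR^3$ by $G(p,1)=(g(p),1)$, and $\det G=\det g$. The substitution $v=sGu$ gives
\begin{equation}\label{eq:subst}
  \mu_{F,s}(g(E))=|\det g|\int_{\cone_1(E)}F(sGu)\,du.
\end{equation}

\subsection{Every ellipse is heavy}

A \DEF{test ellipse} is the image of the unit disk under an affine map $g$ whose six coefficients lie in $[-1,1]\cap n^{-2}\ZZ$ and which satisfies $|\det g|\ge1/(120n)$. There are at most $n^{13}$ such maps.

\begin{lemma}\label{le:heavy}
With probability $1-O(n^{-3})$, every test ellipse $E$ has $\mu_0(E)+\mu_1(E)=\Omega(1/n)$.
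\end{lemma}
\begin{proof}
Fix $E$ and its map $g$, and write $\xi_\kk:=G^{\mathsf T}\theta_\kk$. The condition $|\xi_\kk|\le n^{\gamma/6}$ confines $\theta_\kk$ to a set of volume $O(n^{1+\gamma/2})$. By~\eqref{eq:density}, the probability that some $r$ linearly independent vectors of $\K$ satisfy it is
\[
  O\bigl((|\K|\cdot n^{\gamma/2-2})^r\bigr)=O(n^{-\gamma r/2})=O(n^{-16}).
\]
With probability $1-O(n^{-3})$ this happens for no test ellipse, and we assume so from now on. Define the nondecreasing function
\[
  \nu(M):=\sum_{\kk\in\K,~|\xi_\kk|\le M}b_\kk.
\]
A subspace of dimension less than $r$ projects injectively onto fewer than $r$ coordinates, so it contains at most $(2R')^r$ vectors of $\K$. Hence
\begin{equation}\label{eq:nu}
  1\le\nu(M_0)\le\nu(M_{j_1})\le n^{2r/d}.
\end{equation}

The set $\cone_1(\text{unit disk})$ contains $B_0$. Since $F_0,F_1\ge0$ and $\varphi\le\mathbf 1_{B_0}$, equation~\eqref{eq:subst} implies
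\begin{equation}\label{eq:fourier}
  \mu_0(E)\ge|\det g|\sum_{\kk\in\K} a_\kk\widehat\varphi(\xi_\kk),\qquad
  \mu_{F_1,s}(E)\ge|\det g|\sum_{\kk\in\K} b_\kk\operatorname{Re}\widehat\varphi(s\xi_\kk).
\end{equation}
We distinguish two cases.

\emph{Case 1: every $\kk\ne\mathbf 0$ with $|\kk|_\infty\le qR$ has $|\xi_\kk|\ge C_1$.} Only $\kk=\mathbf 0$ contributes to the first sum in~\eqref{eq:fourier}, so $\mu_0(E)\ge I/(120n)$.

\emph{Case 2: some $\kk\ne\mathbf 0$ with $|\kk|_\infty\le qR$ has $|\xi_\kk|<C_1$.} Its multiples $\kk,2\kk,\dots,\Lambda\kk$ have $\ell_\infty$-norm at most $R'/2$, and all are counted in $\nu(C_1\Lambda)$. Thus $\nu(M_0)\ge2^{-d}\Lambda$.

By~\eqref{eq:d} we have $(1+\zeta)^{j_1}>n^{2r/d}$. So~\eqref{eq:nu} gives an index $j<j_1$ with $\nu(M_{j+1})\le(1+\zeta)\nu(M_j)$. Consider the second sum in~\eqref{eq:fourier} with $s=s_j$. The terms with $|\xi_\kk|\le M_j$ have $\operatorname{Re}\widehat\varphi(s\xi_\kk)\ge I/2$, and those with $|\xi_\kk|>M_{j+1}$ vanish. The remaining terms have total weight at most $\zeta\nu(M_j)$. Therefore the sum is at least
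\[
  \frac I2\,\nu(M_j)-\zeta\,\nu(M_j)\int|\varphi|~=~\frac I4\,\nu(M_j)~\ge~2^{-d-2}I\Lambda.
\]
It follows that $\mu_1(E)\ge2^{-d-2}I/(120n)$.
\end{proof}

\subsection{A given strip is often light}

Put $\beta:=2n^{c-1}$ and $w_0:=n^{9\gamma-1}$. For large $n$ we have $\beta\le w_0$.

\begin{lemma}\label{le:light}
For each crossing line $\ell$, with probability at least $n^{-4\gamma}/2$ we have both
\[
  \mu_0(\Sigma(\ell,\beta))=O(n^{-2})\quad\text{and}\quad
  \mu_1(\Sigma(\ell,2w_0))=O\bigl(w_0(\log n)/\Lambda\bigr).
\]
\end{lemma}
\begin{proof}
The strip $\Sigma(\ell,w)$ is the image of $[0,1]\times[-1,1]$ under $g_w(u_1,u_2):=(u_1,\ell(u_1)+wu_2)$. Let $G_w$ be the corresponding linear map. Its determinant is $w$, and
\[
  \cone_1([0,1]\times[-1,1])\subseteq U_0:=[0,2]\times[-2,2]\times[1,2].
\]

We begin with $\mu_0$. Let
\[
  Z:=\bigl\{\omega\in\RR^3\bigm| G_\beta^{\mathsf T}\omega\in[-\tfrac1{100},\tfrac1{100}]^2\times[\tfrac14,\tfrac13]\bigr\}.
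\]
Then $\vol(Z)=\Theta(1/\beta)$. The entries of $G_\beta^{-1}$ are $O(1/\beta)$, so all vectors of $Z$ have length $O(n)$. Also, $\omega\cdot v\in[1/5,4/5]$ for all $\omega\in Z$ and $v\in G_\beta U_0$.

Let $\K_0$ consist of the integer vectors with $k_1=1$ and $1\le k_i\le R/\Lambda$ for all $i$. Any two of them are linearly independent. Put $p:=|\K_0|\vol(Z)/n^3$. Since $(R/\Lambda)^d=\Theta(n^{2-3\gamma})$, we have
\[
  p=O(n^{-3\gamma})\quad\text{and}\quad p=\Omega(n^{-3\gamma-c}/R).
\]
For $\kk\in\K_0$, the coordinates of $\theta_\kk$ have standard deviation between $n$ and $O(nR)$, so its density on $Z$ is $\Omega((nR)^{-3})$. Bonferroni's inequality and~\eqref{eq:density} give
\[
  \Pr[\theta_\kk\in Z\text{ for some }\kk\in\K_0]
  ~\ge~\Omega(p/R^3)-p^2
  ~\ge~\Omega(n^{-3\gamma-c-8/d})-O(n^{-6\gamma})~\ge~n^{-4\gamma},
\]
where we used $R\le n^{2/d}$ and $c+8/d<\gamma$.

Suppose that such a $\kk$ exists, and let $v\in G_\beta U_0$. Then $1/5\le\|\theta_\kk\cdot v\|\le\sum_ik_i\|\theta_i\cdot v\|$, so $\|\theta_i\cdot v\|\ge\Lambda/(5dR)$ for some $i$. By~\eqref{eq:jackson} and the choice of $q$,
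\[
  F_0(v)=O(R^d\Lambda^{-2q})=O(n^{-2}).
\]
Together with~\eqref{eq:subst}, this proves the first bound.

Now consider $\mu_1$, and let $G:=G_{2w_0}$. By~\eqref{eq:density}, the probability that some nonzero $\kk\in\K$ has $|G^{\mathsf T}\theta_\kk|\le n^{\gamma/6}$ is
\[
  O\bigl(|\K|\,n^{\gamma/2}/(w_0n^3)\bigr)=O(n^{-9\gamma}).
\]
If there is no such $\kk$, then $s_j|G^{\mathsf T}\theta_\kk|\ge s_jM_{j+1}=C_1$ for all nonzero $\kk\in\K$ and all $j<j_1$. In that case~\eqref{eq:subst} gives
\[
  \mu_{F_1,s_j}(\Sigma(\ell,2w_0))\le2w_0\sum_{\kk\in\K} b_\kk\widehat{\varphi_+}(s_jG^{\mathsf T}\theta_\kk)=2w_0\int\varphi_+,
\]
and summing over $j$ proves the second bound. Both bounds hold with probability at least $n^{-4\gamma}-O(n^{-9\gamma})$.
\end{proof}

\subsection{Sampling}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We first work with real numbers. Let $\lambda:=n\ln^2n$. Given the frequencies, take independent Poisson processes $X_0$ and $X_1$ on $[0,1]^2$ with intensity measures $\lambda\mu_0$ and $\lambda\mu_1$. Shift each point of $X_1$ vertically by an independent uniform amount from $[-w_0,w_0]$. Let $X$ consist of $X_0$ and the shifted points that remain in the square.

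\emph{Property (i).} By Lemma~\ref{le:heavy}, outside an event of probability $O(n^{-3})+n^{13}e^{-\Omega(\ln^2n)}$, every test ellipse inside the square contains a point of $X_0\cup X_1$. Let $K$ be as in (i). By John's theorem it contains an ellipse $E$ of area at least $1/(4n)$. Write $tE$ for $E$ scaled by $t$ about its center.

Both axes of $E$ have length $\Omega(1/n)$. Hence rounding the coefficients of $\frac13E$ to multiples of $n^{-2}$ gives an ellipse inside $\frac12E$ with determinant at least $(1-o(1))/(36\pi n)$, which is a test ellipse. So $\frac12E$ contains a point of $X_0\cup X_1$. The vertical section through the center of $E$ has length at least $\area(E)/\ext(E)\ge n^{10\gamma-1}/4=n^\gamma w_0/4$. Therefore that point lies in $\frac34E$ even after the shift.

\emph{Property (ii).} Condition on frequencies for which the bounds of Lemma~\ref{le:light} hold. Only points of $\Sigma(\ell,2w_0)$ can be shifted into $\Sigma(\ell,\beta)$, each with probability at most $\beta/w_0$. Since $\Lambda\ge n^{2c}$, the expected number of points of $X$ in $\Sigma(\ell,\beta)$ is
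\[
  O\bigl(\lambda n^{-2}+\lambda\beta(\log n)/\Lambda\bigr)=O(n^{-c}\log^3n)=o(1).
\]
Thus, unconditionally, $X$ misses $\Sigma(\ell,\beta)$ with probability at least $n^{-4\gamma}/3$.

To bound the size, note that $\EE[e(\theta_\kk\cdot v)]=\exp(-2\pi^2n^2|\kk|^2|v|^2)$. All points $v$ of our cones have $|v|\ge\rho n^{-\gamma/6}$, so $\EE[F_0(v)]$ and $\EE[F_1(v)]$ are at most $2$. Hence $\EE|X|=O(n\log^3n)$, and Markov's inequality gives $\Pr[|X|>n^{1+6\gamma}]\le n^{-5\gamma}$. The event in (ii) therefore has probability at least $n^{-4\gamma}/4$, even with radius $\beta$.

\emph{Computation.} We have $F_0,F_1\le|\K|\le n^2$. So each of the $O(\log n)$ Poisson processes involved can be generated by rejection. We take a homogeneous process in $\cone_s([0,1]^2)$ with $O(\lambda n^2)$ expected points, keep each point $v$ with probability $F(v)/n^2$, and project it. Each evaluation of $F$ has at most $n^2$ terms.

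When all $|\theta_i|\le n^2$, the functions $F_0,F_1$ have Lipschitz constants $n^{O(1)}$. We may therefore use $\lceil\log^2n\rceil$ bits of precision throughout and stop after $O(n^6)$ steps. Outside an event of probability $n^{-2}$, this simulation keeps the same points as the exact process, and reports each as a point of $n^{-3}\ZZ^2$ within distance $n^{-3}$. These errors do not affect (i), because $\frac34E$ has distance $\Omega(1/n)$ from $\partial E$. They do not affect (ii), because $\beta=2n^{c-1}$ and our size bound counts all the generated points.
\end{proof}

\section{Lower bound}
\label{sec:lower}

We first encode a formula as a question about lines, and then turn that question into one about empty convex bodies.

\subsection{From formulas to lines}
\label{sec:lines}

We identify a polynomial in the variable $u$ with its vector of coefficients.

\begin{lemma}\label{le:split}
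Over any field, let $\Phi(f,g)$ be a polynomial of degree at most $D$ in the coefficients of two polynomials $f(u),g(u)$ of degree less than $M$. There are polynomials $\Phi_0,\dots,\Phi_{2^D-1}$ of degree at most $D$ such that
\[
  \Phi(f,g)=\sum_{s=0}^{2^D-1}\Phi_s(f+u^sg).
\]
For fixed $D$, they can be computed with $M^{O(1)}$ field operations.
\end{lemma}
\begin{proof}
It suffices to treat a monomial of degree $j$, where $1\le j\le D$. Take new variables $u_1,\dots,u_j$. For $T\subseteq\{1,\dots,j\}$, put
\[
  u_T:=\prod_{i\in T}u_i,\qquad G_T:=\prod_{i\notin T}f(u_i)\prod_{i\in T}g(u_i).
\]
Our monomial is a coefficient of some $G_T$. For $0\le s<2^j$ we have
\[
  H_s:=\prod_{i=1}^j\bigl(f(u_i)+u_i^sg(u_i)\bigr)=\sum_Tu_T^s\,G_T.
\]
The $u_T$ are distinct, so the Vandermonde matrix $(u_T^s)$ has nonzero determinant. Multiplication by this matrix is therefore an injective linear map on tuples of polynomials of bounded degree, and it has a left inverse that is linear over the ground field. Hence each coefficient of $G_T$ is a linear combination, independent of $f$ and $g$, of coefficients of the $H_s$. Each coefficient of $H_s$ is a monomial of degree $j$ in the coefficients of $f+u^sg$. The left inverse is found by Gaussian elimination.
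\end{proof}

\begin{lemma}\label{le:lines}
Fix integers $k,J\ge1$ and $\gamma>0$. There are an integer $L$ and sets $\X_t\subseteq\ZZ\cap[tL,(t+1)L)$, for $0\le t<J$, with the following property. Write $\X:=\bigcup_t\X_t$. Suppose that we are given $O(v^k)$ clauses of width at most $k$ on $v$ variables, and an integer $\tau$ between $0$ and the number of clauses. Then in time $Nv^{O(1)}$ we can compute $v^{O(1)}$ families $(Y_x)_{x\in\X}$ of subsets of $\{0,\dots,N\}$ such that:
\begin{itemize}
\item[\textup{(i)}] If some assignment satisfies exactly $\tau$ clauses, then for some family there are integers $a,b\ge0$ with $a+JLb\le N$ and $a+xb\in Y_x$ for all $x\in\X$.
\item[\textup{(ii)}] Otherwise there are no family, index $t$, and reals $a,b$ with $\dist(a+xb,Y_x)\le1$ for all $x\in\X_t$.
\end{itemize}
The number $N$ does not depend on the clauses or on $\tau$, and $2^{v/2}\le N=O(2^{(1+\gamma)v/2})$.
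\end{lemma}
\begin{proof}
Choose a power of two $U$ with $2(J+1)\le U^\gamma$, and put
\[
  W:=(J+1)U,\quad B:=2W,\quad S:=2^{2kU},\quad L:=B^S,\quad
  \X_t:=tL+\{0,1,B,\dots,B^{S-1}\}.
\]
All of these are constants. Let $m:=\lceil v/(2\log_2U)\rceil$ and $N:=B^{m+2S}$. The bounds on $N$ follow from $U\le B\le U^{1+\gamma}$.

\emph{A polynomial for the formula.} After adding unused variables, we write an assignment as $2m$ digits in $\{0,\dots,U-1\}$. We read them as the coefficients of two polynomials $f,g$ of degree less than $m$. Each clause depends on at most $k$ digits. By Lagrange interpolation, the number of satisfied clauses is a polynomial $\operatorname{sat}(f,g)$ of degree at most $kU$ with coefficients in $(U!)^{-k}\ZZ$. For arbitrary integer polynomials $f,g$ of degree less than $m+2S$, define
\[
 \Phi(f,g):=(U!)^{2k}(\operatorname{sat}(f,g)-\tau)^2
 +\sum_{i<m}\Bigl(\prod_{j=0}^{U-1}(f_i-j)^2+\prod_{j=0}^{U-1}(g_i-j)^2\Bigr)
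 +\sum_{i\ge m}(f_i^2+g_i^2).
\]
This polynomial has integer coefficients and degree at most $2kU$. It is nonnegative, and it vanishes exactly when $(f,g)$ encodes an assignment that satisfies exactly $\tau$ clauses. Choose a prime $p=v^{O(1)}$ that exceeds $\Phi(f,g)$ whenever all coefficients of $f,g$ lie in $[-JW,JW]$.

For each $t$, Lemma~\ref{le:split} gives polynomials $\Phi_{t,s}$ over $\FF_p$ such that, for all integer polynomials $f',g$ of degree less than $m+S$,
\begin{equation}\label{eq:split}
  \Phi(f'-tu^Sg,\,g)\equiv\sum_{s=0}^{S-1}\Phi_{t,s}(f'+u^sg)\pmod p.
\end{equation}

\emph{The families.} Call a polynomial \DEF{small} if it has degree less than $m+S$ and coefficients in $\{0,\dots,W-1\}$. We make one family for each array $(z_{t,s})\in\FF_p^{J\times S}$ with $\sum_sz_{t,s}=0$ for all $t$, namely
\begin{align*}
  Y_{tL}&:=\{L\cdot y(B)\mid y\text{ small}\},\\
  Y_{tL+B^s}&:=\{L\cdot y(B)\mid y\text{ small},~\Phi_{t,s}(y)=z_{t,s}\}.
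\end{align*}
There are at most $p^{JS}=v^{O(1)}$ families, and each is computed by enumerating the small polynomials.

\emph{Proof of (i).} Let $(f,g)$ encode a suitable assignment, and put $a:=Lf(B)$ and $b:=Lg(B)$. The polynomials $f+tu^Sg$ for $t\le J$, and $y_{t,s}:=f+tu^Sg+u^sg$ for $t<J$, are small. Their values at $B$, multiplied by $L$, are $a+tLb$ and $a+(tL+B^s)b$. Put $z_{t,s}:=\Phi_{t,s}(y_{t,s})$. By~\eqref{eq:split}, each row of this array sums to $\Phi(f,g)=0$, so it defines a family as required.

\emph{Proof of (ii).} Suppose that a family, $t$, $a$ and $b$ as in (ii) exist. Let $y_*,y_0,\dots,y_{S-1}$ be the small polynomials that give the nearest elements of $Y_{tL},Y_{tL+1},\dots,Y_{tL+B^{S-1}}$. Consider
\[
  e_s:=y_s-y_*-u^s(y_0-y_*).
\]
The corresponding combination of the values $a+xb$ is zero, so $L|e_s(B)|\le2B^s<L$. As $e_s(B)$ is an integer, it is zero. The coefficients of $e_s$ are integers of absolute value less than $B$, and the lowest nonzero one would have to be divisible by $B$. Hence $e_s=0$.

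With $g:=y_0-y_*$ we thus have $y_s=y_*+u^sg$ for all $s$. Put $f:=y_*-tu^Sg$. Then~\eqref{eq:split} gives $\Phi(f,g)\equiv\sum_sz_{t,s}=0\pmod p$. The coefficients of $f$ and $g$ lie in $[-JW,JW]$, so $\Phi(f,g)=0$. Therefore some assignment satisfies exactly $\tau$ clauses, a contradiction.
\end{proof}

\subsection{From lines to empty bodies}

Keep the notation of Lemma~\ref{le:lines}, with $\gamma<1/100$ and $v$ large. Put
\[
  H:=\lceil N^{12\gamma}\rceil,\qquad T:=HN+2,\qquad n:=JT.
\]
Then $n=O(N^{1+12\gamma})$ and $H\ge4n^{10\gamma}$. For a family $Y=(Y_x)$, we place two kinds of points in the box $[0,JLH]\times[-1,HN+1]$:
\begin{itemize}
\item all points of $\ZZ\times(\ZZ+\frac12)$;
\item for each $x\in\X$, all points $(xH,y)$ with $y\in\frac1J\ZZ$ and $\dist(y,H\cdot Y_x)\ge\frac12$.
\end{itemize}
Map the box onto the unit square by a translation and a scaling of the axes. Then add a set $X$ from Theorem~\ref{thm:net}, and call the result $Z(Y,X)$. If $|X|\le n^{1+6\gamma}$, then $Z(Y,X)$ has $O(N^{1+24\gamma})$ points.

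Integers $a,b$ as in Lemma~\ref{le:lines}(i) define the line $y=Ha+bx$ in the box. Its image in the square is a crossing line, which we denote by $\ell_{a,b}$.

\begin{lemma}\label{le:gap}
The set $Z(Y,X)$ has the following properties.
\begin{itemize}
\item[\textup{(i)}] If $Y,a,b$ are as in Lemma~\ref{le:lines}\textup{(i)} and $X$ misses $\Sigma(\ell_{a,b},n^{c-1})$, then $\Sigma(\ell_{a,b},1/(2T))$ is an empty convex body of area $1/T$ in the square.
\item[\textup{(ii)}] If no assignment satisfies exactly $\tau$ clauses and $X$ has the hitting property in Theorem~\ref{thm:net}\textup{(i)}, then every empty convex body in the square has area at most $16/(JT)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) In the box, the line has integer height at each integer abscissa, and its height at $xH$ lies in $H\cdot Y_x$. So all points of both kinds have vertical distance at least $1/2$ from it. The strip of radius $1/2$ lies in the box, and its image in the square has radius $1/(2T)\le n^{c-1}$.

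(ii) Let $K$ be an empty convex body of area at least $1/n=1/(JT)$. The hitting property gives $\ext(K)>n^{-10\gamma}$. From now on we use the coordinates of the box, in which $\ext(K)\ge4$. The box has area $JLHT$, so we must show that $\area(K)\le16LH$.

Let $w$ be the largest length of a vertical section of $K$, and let $\mathcal I$ be the middle half of the projection of $K$ onto the $x$-axis. By concavity, every section over $\mathcal I$ has length at least $w/4$. The relative interior of such a section lies in the interior of $K$. Hence, at an integer of $\mathcal I$, the points of the first kind force the section to have length at most $1$. Since $\mathcal I$ contains an integer, $w\le4$.

If $\ext(K)\le4LH$ or $w\le4/J$, then $\area(K)\le16LH$ and we are done. Otherwise $\mathcal I$ contains $H\cdot\X_t$ for some $t$, and the sections at these abscissae are longer than $1/J$. For $x\in\X_t$, the section at $xH$ then has a multiple of $1/J$ in its relative interior. That point was not placed, so it is within $1/2$ of $H\cdot Y_x$. The whole section is therefore within $3/2\le H$ of $H\cdot Y_x$. A segment joining a leftmost and a rightmost point of $K$ meets all these sections. Dividing both coordinates by $H$ gives a line that contradicts Lemma~\ref{le:lines}(ii).
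\end{proof}

To obtain a polygon, let $Q=n^{O(1)}$ be a multiple of $T$ that is a common denominator of all coordinates. Ignore the points on the boundary of the unit square, and replace every other point by an axis-parallel square hole of side $1/(10Q)$ centered at it. Convex subsets of this polygon are empty bodies, so the bound in (ii) still holds. In case (i), the polygon contains $\Sigma(\ell_{a,b},1/(4T))$, which has area $1/(2T)$.

\subsection{Reduction}

\begin{theorem}\label{thm:lower}
Let $\alpha,\eta\in(0,1)$ be constants. Suppose that there is an $\alpha$-approximation with running time $O(n^{2-\eta})$ for one of the following quantities:
\begin{itemize}
\item the value $A^*(P)$ for a polygon $P$ with holes and $n$ vertices;
\item the largest area of an empty convex body amidst $n$ points in the unit square.
\end{itemize}
Then, for every $k$, Max-$k$-SAT with $V$ variables has a bounded-error algorithm with running time $O(2^{(1-\eta/60)V})$. In particular, SETH is false.
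\end{theorem}
\begin{proof}
Fix a positive rational $\gamma\le\eta/200$ and an integer $J>32/\alpha$. Let $v:=\lfloor V/14\rfloor$, and define $N$, $T$ and $n$ from $v$ as above. Draw $\lceil n^{6\gamma}\rceil$ independent sets $X$ from Theorem~\ref{thm:net}, and discard those with more than $n^{1+6\gamma}$ points. This is done only once, and it takes time $O(n^7)=O(2^{V/2})$.

The formula has $O(V^k)$ distinct clauses. Go through all assignments to the first $V-v$ variables and all possible numbers $\tau$ of satisfied clauses. For each choice, apply Lemma~\ref{le:lines} to the remaining $v$ variables, treating the clauses already decided as constants. For each resulting family $Y$ and each set $X$, run the approximation on $Z(Y,X)$ or on the corresponding polygon. We take the median of $O(V)$ runs, so that all answers are valid with probability $1-o(1)$. Return the largest $\tau$ for which some answer exceeds $16/(JT)$.

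With probability $1-O(n^{6\gamma-1})$, all the sets $X$ have the hitting property. Then Lemma~\ref{le:gap}(ii) shows that we accept no unattainable $\tau$. Now fix an optimal assignment. It determines a family $Y$ and a line $\ell_{a,b}$, neither of which depends on the sets $X$. By Theorem~\ref{thm:net}(ii), with probability at least $1-\exp(-n^\gamma)$ some retained $X$ misses $\Sigma(\ell_{a,b},n^{c-1})$. By Lemma~\ref{le:gap}(i), the answer for this instance is at least $\alpha/(2T)>16/(JT)$. So we return the optimum with probability $1-o(1)$.

Each instance has size $O(N^{1+24\gamma})$, and there are $O(N^{7\gamma})$ sets $X$. The time spent on one assignment to the first $V-v$ variables is therefore at most
\[
  V^{O(1)}N^{2-\eta+55\gamma}~\le~V^{O(1)}2^{(1-\eta/2+29\gamma)v}~\le~V^{O(1)}2^{(1-\eta/4)v}.
\]
The total is $V^{O(1)}2^{V-\eta v/4}=O(2^{(1-\eta/60)V})$. Only the hidden constants and the polynomial factors depend on $k$.
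\end{proof}

\begin{corollary}\label{cor:lower}
Assume SETH, and let $\alpha,\eta\in(0,1)$ be constants.
\begin{itemize}
\item[\textup{(i)}] For $\kappa\in(1/2,1]$, there is no $\alpha$-approximation of $A^*(P)$ in time $O(n^{2\kappa-\eta})$ for polygons with at most $n^\kappa$ holes.
\item[\textup{(ii)}] In both settings of Theorem~\ref{thm:lower}, there is no $\alpha$-approximation in time $O(n^{2-\eta})$ for the largest triangle, ellipse, or rectangle of arbitrary orientation.
\end{itemize}
\end{corollary}
\begin{proof}
(i) A polygon with $h$ holes from the reduction has $4h+4$ vertices. If necessary, subdivide its outer boundary until it has at least $h^{1/\kappa}$ vertices. The assumed algorithm would then handle it in time $O(h^{1/\kappa}+h^{2-\eta})$, and $1/\kappa<2$.

(ii) By John's theorem, every planar convex body contains each of these shapes with a constant fraction of its area.
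\end{proof}

\section{Conclusions}
\label{sec:conclusions}

Our results leave the following questions open.
\begin{itemize}
\item Does the quadratic lower bound extend to approximation within a factor $n^{o(1)}$? Theorem~\ref{thm:net} already provides a polynomial gap. The limitation is that $J$ is a constant in Lemma~\ref{le:lines}.
\item For $n$ points in the $d$-dimensional cube, with $d\ge3$ and $\eps$ fixed, the scheme of~\cite{DHT} takes $O(n^{1+d(d-1)/2}\log^dn)$ time. What is the right exponent?
\item Can $A^*(P)$ be computed exactly in near-quadratic time for polygons with holes?
\end{itemize}

\end{document}
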